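# Snapshot compressed sensing: exact thresholds and a universal decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A snapshot compressed sensing (CS) system masks $B$ frames of $n$ pixels and records their sum. The existing theory gives sufficient conditions for approximate recovery. This paper determines the fundamental limit source by source. It is shown that $m$ snapshots with random gray-level masks resolve the pixels as accurately as an optimal variable-precision compression code operating at slope $m$. The comparison holds up to an arbitrarily small change of slope and a constant independent of the source, the frame size and the noise level. For every stationary source of finite variance, it yields the exact thresholds for lossless and for stable recovery, and no mask design improves the second. Both can exceed the information dimension, which governs standard CS, by an arbitrary factor. Finally, integration by parts in the mask leads to a single $O(n\log n)$-time algorithm that asymptotically attains the Bayes-optimal mean squared error for every such source and every $B$. It uses no source model, noise model or training data.

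## I. Introduction

### A. Problem statement

In coded-aperture video and hyperspectral cameras [1], [2], frames $\boldsymbol x_1,\dots,\boldsymbol x_B\in\mathbb R^n$ are observed through
$$\boldsymbol y=\sum_{i=1}^B\mathbf D_i\boldsymbol x_i+\boldsymbol z,\tag{1}$$
where the masks $\mathbf D_i$ are diagonal. It is convenient to group the signal by pixel. Let $X_j\in\mathbb R^B$ collect the values of pixel $j$ in the $B$ frames. With $m$ snapshots of the same signal, the measurements are
$$Y_j=\mathbf H_jX_j+Z_j,\qquad \mathbf H_j\in\mathbb R^{m\times B},\quad j\in\Lambda,\quad |\Lambda|=n.\tag{2}$$
Model (1) is the case $m=1$.

Jalali and Yuan [1] gave the first analysis of (1). They asked whether recovery is possible, how the largest recoverable $B$ depends on the signal, and whether there are efficient algorithms with guarantees. For signals of dynamic range $\rho$ that admit a compression code of rate $r$ and distortion $\delta$, they obtained mean squared error $\delta+O(\rho^2\sqrt{Br})$.

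Such a bound does not locate the limit for a given source. A dense sensing matrix spreads its measurements over the whole signal, whereas (2) gives every pixel exactly $m$ of them. The limit must therefore depend on how the degrees of freedom of the source are distributed among the pixels.

### B. Contributions of this paper

We answer the three questions of [1] as follows.

1. **Accuracy.** Consider a compression code that chooses its precision pixel by pixel and pays a price $s$ for each nat of precision it gives up. For any source, the best accuracy obtainable from $m$ snapshots lies between those of the optimal codes at $s=m-\epsilon$ and $s=m+\epsilon$, up to a constant (Theorem 1).
2. **Number of frames.** Every stationary source has two dimensions $\mathsf d_0\le\mathsf d_1$, defined by this compression problem alone. They are the exact thresholds for lossless and stable recovery (Theorem 2). Thus one snapshot determines $B$ frames if $\mathsf d_0<1$, and does not if $\mathsf d_0>1$. No ergodicity, mixing or regularity is assumed. We also give conditions of Slepian–Wolf type (Theorem 3) and evaluate the thresholds for two standard models (Proposition 1).
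3. **Algorithm.** One algorithm, running in nearly linear time, attains the Bayes error of every stationary source (Theorems 4 and 5). It is asymptotically lossless whenever any decoder is.

### C. Related work

The analysis in [1] has been extended to binary and Markov masks [3], untrained neural networks [4] and saturating sensors [5]. These results are upper bounds on the error. To our knowledge, no matching converse was known for a general source.

For dense matrices, information dimension [9] gives the threshold for memoryless discrete–continuous mixtures [6], and for $\psi^*$-mixing processes under a regularity condition [7], [8]. Block-diagonal matrices are known to behave differently [13]. Conditions resembling the Slepian–Wolf region [10] were found for finite sparse ensembles in [11] and for memoryless multi-terminal sources in [12]. Theorem 3 is their counterpart for arbitrary stationary fields.

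Several tools are borrowed. Posterior sampling was used for instance-optimal dense CS in [14]. The small-ball estimate in Lemma 4 is the one behind Kaufman's proof of the projection theorem [15]. Theorem 4 uses Stein's integration by parts [16], applied to the mask instead of the noise. For one pixel and one measurement, it is an integrated form of the quantile-derivative identity of [17]. Competing with sliding-window rules through an estimated loss follows universal discrete denoising [18]. Self-supervised losses based on a noise model or on held-out measurements are surveyed in [19]. The loss used here needs neither.

### D. Notation

Norms are Euclidean, logarithms are natural, and $\ln^+t=\max(\ln t,0)$. We write $H$, $h$ and $I$ for entropy, differential entropy and mutual information. Averages over pixels are abbreviated as $\overline{\mathbb E}f_j=\frac1n\sum_{j\in\Lambda}\mathbb Ef_j$. Rounding each coordinate to $\delta\mathbb Z$ is denoted by $[\cdot]_\delta$. Constants $C_B$ depend only on $B$. A decoder $\hat X$ is a possibly randomized function of $(Y,\mathbf H)$.

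### E. Paper organization

Section II relates snapshot CS to compression and derives the thresholds. Section III presents the universal algorithm. Section IV contains the proofs, and Section V concludes.

## II. Variable-precision compression for snapshot CS

Unless stated otherwise, $X$, $\mathbf H$ and $Z$ are independent, $\mathbb E\|X_j\|^2<\infty$, the entries of $Z$ are i.i.d. $\mathcal N(0,\sigma^2)$, and the masks satisfy the following assumption.

**Assumption 1.** The entries of $\mathbf H$ are i.i.d. with finite variance and a bounded density $q$. This density is positive and continuously differentiable on an open interval $\mathcal A$, and vanishes elsewhere.

The Gaussian masks of [1] qualify, and so do nonnegative masks uniform on $[0,1]$. Fix $a,b$ such that, for every row $\boldsymbol d$ of every $\mathbf H_j$ and every unit vector $v$,
$$\mathbb E\langle \boldsymbol d,v\rangle^2\le a^2,\tag{3}$$
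and $\langle \boldsymbol d,v\rangle$ has density at most $b$. Conditioning on all entries except the one multiplying the largest coordinate of $v$ shows that $b=\sqrt B\|q\|_\infty$ works. Set
$$\kappa_1=\tfrac12\ln(1+a^2),\qquad \kappa_2=a^2+2+\ln^+(b\sqrt{2\pi}),\qquad \kappa=1+\kappa_1+\kappa_2 .$$
For standard Gaussian masks we may take $a=1$ and $b=(2\pi)^{-1/2}$, so $\kappa<4.35$ for every $B$.

### A. Data compression

Let $\sigma>0$, and let $X=(X_j)_{j\in\Lambda}$ have an arbitrary distribution.

**Definition 1.** A *description* of $X$ is a random pair $V=(c,r)$, jointly distributed with $X$, such that $c_j\in\mathbb R^B$, $r_j\ge\sigma$ and $\|X_j-c_j\|\le r_j$ for all $j$. Its cost at slope $s>0$ is
$$J_s(V)=\frac1nI(X;V)+s\Delta(V),\qquad \Delta(V)=\overline{\mathbb E}\ln\frac{r_j}\sigma .$$
For $\eta\in[\sigma,\infty]$, let $F_n(s,\sigma,\eta)$ be the infimum of $J_s$ over descriptions whose radii are all at most $\eta$. A description is *$\gamma$-optimal at slope $s$* if $J_s(V)\le F_n(s,\sigma,\infty)+\gamma$.

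This is the rate–distortion Lagrangian of a code with an adaptive quantization step. It is finite by Lemma 2 below, and it does not involve the masks. The extra cost of forcing precision $\eta$ on every pixel is
$$G_n(s,\sigma,\eta)=F_n(s,\sigma,\eta)-F_n(s,\sigma,\infty).$$

### B. Compression-based recovery

The following theorem compares the snapshot system with this code, pixel by pixel and in both directions.

**Theorem 1.** Let $\epsilon>0$, $\gamma\ge0$ and
$$K=3+\frac2\epsilon\Big(\gamma+m\kappa+2\ln\big(1+\tfrac4\epsilon\big)\Big).$$
Let $V=(c,r)$ be a description of $X$, with $(X,V)$ independent of $(\mathbf H,Z)$.

(a) Suppose that $V$ is $\gamma$-optimal at slope $m-\epsilon>0$. Let the decoder draw $V'=(c',r')$ from the conditional law of $V$ given $(Y,\mathbf H)$. Then $V'$ has the law of $V$, and
$$\overline{\mathbb E}\ln^+\frac{\|X_j-c'_j\|}{r'_j}\le K .$$

(b) Suppose that $V$ is $\gamma$-optimal at slope $m+\epsilon$. Then every decoder satisfies
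$$\overline{\mathbb E}\ln^+\frac{r_j}{\max(\sigma,\|X_j-\hat X_j\|)}\le K .$$

The proof is in Section IV-A. The constant $K$ does not depend on $n$, $\sigma$ or the source.

For $\eta\ge\sigma$, define the smallest average number of nats by which a decoder misses precision $\eta$:
$$\mathcal E_n(\sigma,\eta)=\inf_{\hat X}\ \overline{\mathbb E}\ln^+\frac{\|X_j-\hat X_j\|}\eta .$$

**Corollary 1.** For $0<s<m<s'$ there is a constant $C=C(s,s',m,B,q)$ such that
$$\mathcal E_n(\sigma,\eta)\le C\big(1+G_n(s,\sigma,\eta)\big),\qquad G_n(s',\sigma,\eta)\le C\big(1+\mathcal E_n(\sigma,\eta)\big).\tag{4}$$
Moreover, write $F(s)=F_n(s,\sigma,\infty)$, let $0<2\epsilon<m$, and let $K_0$ be the value of $K$ at $\gamma=0$. Then
$$\frac{F(m+2\epsilon)-F(m+\epsilon)}\epsilon-K_0\le\mathcal E_n(\sigma,\sigma)\le\frac{F(m-\epsilon)-F(m-2\epsilon)}\epsilon+K_0 .\tag{5}$$

*Proof.* A description with radii at most $\eta$ and cost at most $F_n(s,\sigma,\eta)+1$ is $(G_n(s,\sigma,\eta)+1)$-optimal. Theorem 1(a) gives the first bound in (4).

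For the second, let $V$ be $1$-optimal at slope $s'$. Theorem 1(b) gives $\overline{\mathbb E}\ln^+(r_j/\eta)\le K+\mathcal E_n(\sigma,\eta)$. By Lemma 2, reducing the radii to $\min(r_j,\eta)$ raises the cost by at most $(B+1)(K+\mathcal E_n(\sigma,\eta))+C_B$.

Finally, if $V$ is $\gamma$-optimal at slope $s$, then $F(t)\le F(s)+\gamma+(t-s)\Delta(V)$ for every $t>0$. Use this with $(s,t)=(m\pm\epsilon,m\pm2\epsilon)$, apply Theorem 1, and let $\gamma\to0$ to obtain (5). ∎

In particular, suppose that $F(s)/\ln(1/\sigma)\to f(s)$ along a sequence of problems with $\sigma\to0$, and that $f$ is differentiable at $m$. Then the optimal error exponent is exactly $\lim\mathcal E_n(\sigma,\sigma)/\ln(1/\sigma)=f'(m)$.

### C. Exact thresholds

From now on, $(X_j)_{j\in\mathbb Z^2}$ is stationary and is observed on a square $\Lambda$ of $n$ pixels. The Bayes error is
$$\operatorname{mmse}(\sigma)=\lim_{n\to\infty}\overline{\mathbb E}\big\|X_j-\mathbb E[X_j\mid Y,\mathbf H]\big\|^2 .$$
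Lemma 5 shows that the limit exists and is continuous at $\sigma=0$.

Recovery is *lossless* if $\operatorname{mmse}(0)=0$. It is *stable* if $\sup_{0<\sigma\le1}\limsup_n\mathcal E_n(\sigma,\sigma)<\infty$. Stability means that the geometric mean of the pixel errors, floored at $\sigma$, stays within a constant factor of the noise level.

**Definition 2.** With $G=\limsup_nG_n$, let
$$\mathsf d_0=\inf\Big\{s>0:\ \sup_{0<\eta\le1}\limsup_{\sigma\to0}G(s,\sigma,\eta)<\infty\Big\},$$
$$\mathsf d_1=\inf\Big\{s>0:\ \sup_{0<\sigma\le1}G(s,\sigma,\sigma)<\infty\Big\}.$$

Call a mask design *admissible* if it is independent of $(X,Z)$ and satisfies (3) for some fixed $a$. It may be deterministic, binary or shifted, and it may be optimized for $n$, $\sigma$ and the law of $X$.

**Theorem 2.** For every stationary source of finite variance, the following hold.

(a) Recovery is lossless if $m>\mathsf d_0$, and is not lossless if $m<\mathsf d_0$.

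(b) Recovery is stable if $m>\mathsf d_1$. If $m<\mathsf d_1$, it is not stable for any admissible mask design.

The proof is in Section IV-B.

To compare these limits with classical quantities, let $S\subset\mathbb Z^2$ be a random set that is jointly stationary with $X$. Its density is $p(S)=\Pr(0\in S)$. The conditional information dimension that it carries is
$$d(S)=\limsup_{\delta\to0}\limsup_{n\to\infty}\frac{H\big([X_\Lambda]_\delta\mid S\cap\Lambda,\ X_{\Lambda\setminus S}\big)}{n\ln(1/\delta)} .$$
Write $d(\mathbb Z^2)=B\alpha$. Then $\alpha$ is the upper information dimension rate per sample [9], the stochastic counterpart of the $\alpha$-dimension in [1]. Section IV-B shows that $\max(\mathsf d_0,B\alpha)\le\mathsf d_1$.

Counting measurements as in standard CS suggests the condition $B\alpha<m$. In snapshot CS, this count has to be made on every set of pixels.

**Theorem 3.** (a) If $d(S)<m\,p(S)$ for every $S$ with $p(S)>0$, then recovery is lossless.

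(b) If recovery is stable for some admissible design, then $d(S)\le m\,p(S)$ for every $S$.

The proof is in Section IV-C.

### D. Examples

**Proposition 1.** (a) Let $X$ be a centered stationary Gaussian field with a $B\times B$ spectral density whose nonzero eigenvalues are bounded away from $0$ and $\infty$. Let $\beta$ be the rank of the density, averaged over frequencies. Then $\mathsf d_0=\mathsf d_1=B\alpha=\beta$.

(b) Partition $\mathbb Z^2$ by a uniformly shifted grid of equal square tiles. Draw the tiles independently from a finite Gaussian mixture with positive weights, whose covariances have ranges $\mathcal V_k$. For a set $S$ of pixels in a tile, let $\mathcal V_k(S)$ consist of the vectors in $\mathcal V_k$ that vanish outside $S$. Then
$$\mathsf d_0=\mathsf d_1=\max_k\max_{S\ne\emptyset}\frac{\dim\mathcal V_k(S)}{|S|}.$$

The proof is in Section IV-D. For one snapshot, it has the following consequences.

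- For independent Gaussian frames with a flat spectrum on a fraction $\alpha$ of the frequencies, the threshold is $B=1/\alpha$.
- If the frames are translates of one such image by fixed shifts, and its spectrum does not fill the band, every $B$ is recoverable.
- If each $X_j$ is independently standard Gaussian with probability $\alpha>0$ and zero otherwise, then $\mathsf d_0=B$. Two frames are already too many, however small $\alpha$ is.
- Both outcomes occur at the threshold. For $B=2$, i.i.d. Gaussian pixels on a line are recovered losslessly, and a mixture on two lines through the origin is not. Both have $\mathsf d_0=1$.

**Remark 1.** The two thresholds can differ. Let $B=3$ and split the pixels into independent horizontal pairs, with a random common parity. Let the first pixel $U$ of a pair be uniform on $[0,1]^3$. Let the second be $(2+\varphi(U),0,0)$, where $\varphi:[0,1]^3\to[0,1]$ is a Borel injection. One noiseless snapshot reveals the parity through empirical means. It then reveals $\varphi(U)$, and hence $U$. Thus $\mathsf d_0\le1$, while $\mathsf d_1\ge B\alpha\ge3/2$.

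## III. Efficient universal snapshot CS

The decoder in Theorem 1 needs the law of the source and samples from a high-dimensional posterior. For squared error, both requirements can be removed.

### A. Unbiased estimation of the reconstruction error

A *local rule* of radius $k$ is a continuously differentiable, compactly supported map
$$\phi:(\mathbb R^m\times\mathcal A^{m\times B})^{\{-k,\dots,k\}^2}\to\mathbb R^B .$$
It estimates pixel $j$ by $\phi(O_j)$, where $O_j$ lists the measurements and masks in the window of radius $k$ around $j$.

Among the arguments of $\phi$, let $y$ be the first measurement at the central pixel, and let $(d_1,\dots,d_B)$ be the mask row that produced it. Define
$$\Phi=\int_{-\infty}^y\phi\,dy',\qquad \mathcal L\phi=\|\phi\|^2+2\sum_{i=1}^B\Big(\frac{\partial\Phi_i}{\partial d_i}+\frac{q'(d_i)}{q(d_i)}\Phi_i\Big),$$
where the other arguments are held fixed in the integral and the derivative. The function $\mathcal L\phi$ is bounded and is computed from the data alone.

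**Theorem 4.** For every fixed signal $x$, every fixed noise vector $z$ and every local rule $\phi$, the expectation over the masks satisfies
$$\mathbb E\,\mathcal L\phi(O_j)=\mathbb E\|\phi(O_j)-x_j\|^2-\|x_j\|^2 .$$

The proof is in Section IV-E. The last term does not depend on $\phi$. Hence $\mathcal L$ ranks rules by their full error, including the component in the null space of the sensing matrix.

### B. Recovery algorithm

Let $\mathcal F$ be a finite family of local rules of radius at most $k$. Let $\Lambda^\circ$ be the set of pixels whose window of radius $k$ lies in $\Lambda$. For $\phi\in\mathcal F$, set $x^\phi_j=\phi(O_j)$ on $\Lambda^\circ$ and $x^\phi_j=0$ elsewhere.

> **Algorithm 1** (universal snapshot CS recovery)
>
> **Input:** $Y$, $\mathbf H$, $\mathcal F$.
>
> 1. For each $\phi\in\mathcal F$, compute $\sum_{j\in\Lambda^\circ}\mathcal L\phi(O_j)$.
> 2. Choose a rule $\hat\phi$ with the smallest sum.
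> 3. **Output** $\hat x=x^{\hat\phi}$.

For a choice of $\mathcal F$ that does not depend on the source, enumerate the local rules whose coordinates are rational linear combinations of tensor-product quadratic B-splines on dyadic grids. Let $\mathcal F_n$ be the longest initial segment for which each of the following is at most $\ln n$:

- the radii of the rules;
- fixed upper bounds on $\|\phi\|$ and $|\mathcal L\phi|$;
- the total number of operations needed to evaluate all $\phi$ and $\mathcal L\phi$ at one pixel.

An operation is an arithmetic step, a comparison or an evaluation of $q'/q$. Then $|\mathcal F_n|\le\ln n$, and every rule in the list eventually belongs to $\mathcal F_n$.

**Theorem 5.** (a) Suppose that $\|\phi\|\le M$ and $|\mathcal L\phi|\le M^2$ for all $\phi\in\mathcal F$. For every fixed $x$ and $z$,
$$\frac1n\mathbb E\Big[\|\hat x-x\|^2-\min_{\phi\in\mathcal F}\|x^\phi-x\|^2\Big]\le4M\Big(M+\frac{\|x\|}{\sqrt n}\Big)(2k+1)\sqrt{\frac{2\ln(2|\mathcal F|)}n}.\tag{6}$$

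(b) With $\mathcal F=\mathcal F_n$, Algorithm 1 uses $O(n\log n)$ operations. Let $(X,Z)$ be any jointly stationary source and noise, independent of the masks, with $\mathbb E\|X_0\|^2<\infty$. Then
$$\lim_{n\to\infty}\overline{\mathbb E}\|\hat X_j-X_j\|^2=\lim_{n\to\infty}\overline{\mathbb E}\big\|X_j-\mathbb E[X_j\mid Y,\mathbf H]\big\|^2 .$$
In particular, for noiseless measurements the error tends to zero whenever $m>\mathsf d_0$.

The proof is in Section IV-F.

**Remark 2.** Achievability and universality both fail for binary masks. Take $B=2$, $m=1$ and $\mathcal T=\{(1,0),(0,-1),(-1,1)\}$. Every nonzero binary mask maps each of $\mathcal T$ and $-\mathcal T$ bijectively onto $\{-1,0,1\}$. The i.i.d. source uniform on $\mathcal T\cup-\mathcal T$ has $\mathsf d_1=0$, yet no binary design recovers it. The i.i.d. sources uniform on $\mathcal T$ and on $-\mathcal T$ produce identically distributed data but have different Bayes estimates, so no decoder is optimal for both.

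## IV. Proofs of the main results

We use the Donsker–Varadhan inequality. If $\tilde U$ has the law of $U$ and is independent of $W$, and the negative part of $f(U,W)$ is integrable, then
$$I(U;W)\ge\mathbb Ef(U,W)-\ln\mathbb Ee^{f(\tilde U,W)} .$$
We begin with five lemmas.

**Lemma 1.** If $N$ takes values in $\{0,1,\dots\}$ and $\theta>0$, then $H(N)\le\theta\,\mathbb EN+\ln(1+1/\theta)$. If $\xi$ takes values in $\mathbb Z^B$, then $H(\xi)\le(B+1)\mathbb E\ln(1+\|\xi\|)+C_B$.

*Proof.* Entropy is at most cross-entropy. Use the laws proportional to $e^{-\theta N}$ and $(1+\|\xi\|)^{-B-1}$, and note that $(1-e^{-\theta})^{-1}\le1+1/\theta$. ∎

**Lemma 2.** Let $c_j\in\mathbb R^B$ and $r_j\ge\sigma$ be functions of a random variable $U$. There is a description $V$ with radii $r$ such that
$$\tfrac1nI(X;V)\le\tfrac1nI(X;U)+(B+1)\overline{\mathbb E}\ln^+\frac{\|X_j-c_j\|}{r_j}+C_B .$$

*Proof.* Round $\sqrt B(X_j-c_j)/r_j$ to $\xi_j\in\mathbb Z^B$. The center $c_j+r_j\xi_j/\sqrt B$ is within $r_j$ of $X_j$. The resulting description satisfies $I(X;V)\le I(X;U)+\sum_jH(\xi_j)$. Apply Lemma 1, using $1+\|\xi_j\|\le3\sqrt B\max(1,\|X_j-c_j\|/r_j)$. ∎

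**Lemma 3.** Consider an admissible design, with $(X,U)$ independent of $(\mathbf H,Z)$. Let $c_j$ and $r_j\ge\sigma$ be functions of $U$ with $\mathbb E[\|X_j-c_j\|^2\mid U]\le r_j^2$. Then
$$\tfrac1nI(X;Y\mid U,\mathbf H)\le m\,\overline{\mathbb E}\ln(r_j/\sigma)+m\kappa_1 .$$

*Proof.* The information is at most $h(Y-\mathbf Hc\mid U)-h(Z)$. Given $U$, each entry of $Y_j-\mathbf H_jc_j$ has second moment at most $\sigma^2+a^2r_j^2\le(1+a^2)r_j^2$. Apply the Gaussian maximum-entropy bound to each entry. ∎

The next lemma says that vectors which the masks nearly annihilate must carry information about the masks.

**Lemma 4.** Let $u_j\in\mathbb R^B$ and $\rho_j>0$ depend on $\mathbf H$ in any way. If $\overline{\mathbb E}\big(\|\mathbf H_ju_j\|^2/\rho_j^2\big)\le2m(a^2+2)$, then
$$\tfrac1nI(u,\rho;\mathbf H)\ge m\,\overline{\mathbb E}\ln^+(\|u_j\|/\rho_j)-m\kappa_2 .$$

*Proof.* For fixed $v\in\mathbb R^B$ and $t>0$, the density bound gives
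$$\mathbb Ee^{-\langle\boldsymbol d,v\rangle^2/(2t^2)}\le\min\Big(1,\frac{b\sqrt{2\pi}\,t}{\|v\|}\Big)\le\max(1,b\sqrt{2\pi})\,e^{-\ln^+(\|v\|/t)} .$$
Take
$$f=\sum_j\Big(m\ln^+\frac{\|u_j\|}{\rho_j}-\frac{\|\mathbf H_ju_j\|^2}{2\rho_j^2}\Big).$$
The $mn$ mask rows are independent, so $\ln\mathbb Ee^f\le mn\ln^+(b\sqrt{2\pi})$ under the product law. The Donsker–Varadhan inequality gives the claim. ∎

**Lemma 5.** Let $(X,Z)$ be as in Theorem 5(b). Let $e_\infty$ be the least mean squared error in estimating $X_0$ from the measurements and masks on all of $\mathbb Z^2$. Then the Bayes error on $\Lambda$ tends to $e_\infty$, and
$$e_\infty=\inf_\phi\mathbb E\|X_0-\phi(O_0)\|^2 ,$$
where $\phi$ ranges over the list in Section III-B. For Gaussian noise, $\operatorname{mmse}(0)\le\operatorname{mmse}(\sigma)$, and $\operatorname{mmse}(\sigma)\to\operatorname{mmse}(0)$ as $\sigma\to0$.

*Proof.* By martingale convergence, the least error from a window of radius $k$ decreases to $e_\infty$. The listed rules of radius $k$ uniformly approximate every compactly supported continuous function on their open domain. They are therefore dense in $L^2$ of the law of the window, which proves the formula.

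By stationarity, every pixel of $\Lambda$ has Bayes error at least $e_\infty$. A fixed rule can be applied at all but $o(n)$ pixels, which proves convergence.

For Gaussian noise, the error of a fixed rule is continuous in $\sigma$ by dominated convergence. Hence $\limsup_{\sigma\to0}\operatorname{mmse}(\sigma)\le\operatorname{mmse}(0)$. Finally, $\operatorname{mmse}(0)\le\operatorname{mmse}(\sigma)$ because a decoder can add noise itself. ∎

### A. Proof of Theorem 1

In both parts, we use a posterior sample to build a new description $V''$. If the claimed bound failed, $V''$ would cost less than the optimum.

*Part (a).* Let $s=m-\epsilon$. Let $(X',V')$ be a conditionally independent copy of $(X,V)$ given $(Y,\mathbf H)$, and put $Z'=Y-\mathbf HX'$. Then $(X',V',Z',\mathbf H)$ has the law of $(X,V,Z,\mathbf H)$.

Since $X$ is independent of $\mathbf H$, the chain rule and data processing give
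$$I(X;V')+I(X,V';\mathbf H)=I(V';X,\mathbf H)\le I(V';Y,\mathbf H)=I(V;Y,\mathbf H)\le I(X;V).\tag{7}$$

Set $u_j=X_j-c'_j$. Then $\mathbf H_ju_j=\big(\mathbf H_j(X'_j-c'_j)+Z'_j\big)-Z_j$. Since $r'_j\ge\sigma$,
$$\mathbb E\frac{\|\mathbf H_ju_j\|^2}{r_j'^2}\le2m(a^2+1)+2m .$$
Let $\Gamma=\overline{\mathbb E}\ln^+(\|u_j\|/r'_j)$. Lemma 4 and (7) show that $\Gamma$ is finite and that
$$\tfrac1nI(X;V')\le\tfrac1nI(X;V)-m\Gamma+m\kappa_2 .\tag{8}$$

Let $N_j=\lceil\ln^+(\|u_j\|/r'_j)\rceil$, so that $\overline{\mathbb E}N_j\le\Gamma+1$. The centers $c'_j$ and radii $r'_je^{N_j}$ form a description $V''$ of $X$. It satisfies
$$I(X;V'')\le I(X;V')+\sum_jH(N_j),\qquad \Delta(V'')\le\Delta(V)+\Gamma+1 .$$
Now (8) and Lemma 1 with $\theta=\epsilon/2$ give
$$J_s(V'')\le J_s(V)-m\Gamma+m\kappa_2+\big(s+\tfrac\epsilon2\big)(\Gamma+1)+\ln\big(1+\tfrac2\epsilon\big).$$
But $J_s(V'')\ge J_s(V)-\gamma$. Therefore $\frac\epsilon2\Gamma\le\gamma+m(1+\kappa_2)+\ln(1+2/\epsilon)$, and so $\Gamma\le K$.

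*Part (b).* Let $s=m+\epsilon$, and let $\omega$ be the decoder's independent randomness. Define
$$M_j=\Big\lfloor\ln^+\frac{r_j}{\max(\sigma,\|X_j-\hat X_j\|)}\Big\rfloor,\qquad U=(Y,\mathbf H,V,\omega,M).$$
Let $X'$ be a conditionally independent copy of $X$ given $U$, and put $Z'=Y-\mathbf HX'$. Then $(X',U)$ has the law of $(X,U)$. In particular, $(X',V)$ is independent of $\mathbf H$, and $Z'$ has the law of $Z$.

Set $w_j=\max(\sigma,\|X_j-X'_j\|)$. We claim that $w_j\le2r_je^{-M_j}$. If $M_j=0$, both $X_j$ and $X'_j$ lie within $r_j$ of $c_j$. If $M_j\ge1$, both lie within $r_je^{-M_j}$ of $\hat X_j$, and this radius is at least $\sigma$. The claim follows, and hence
$$N_j:=\lfloor\ln(2r_j/w_j)\rfloor\ge M_j .$$
The centers $X'_j$ and radii $2r_je^{-N_j}\ge w_j$ form a description $V''$ of $X$. The average $\bar N=\overline{\mathbb E}N_j$ is at most $\Delta(V)+\ln2$, and
$$I(X;V'')\le I(X;V,X')+\sum_jH(N_j),\qquad\Delta(V'')=\Delta(V)+\ln2-\bar N .\tag{9}$$

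Because $(X',V)$ is independent of $\mathbf H$, the chain rule and data processing give
$$\begin{aligned}I(X;V,X')+I(X,V,X';\mathbf H)&=I(X;V,X',\mathbf H)\le I(X;U)\\&\le I(X;V)+I(X;Y\mid V,\mathbf H)+\sum_jH(M_j).\end{aligned}$$
Lemma 3 bounds $I(X;Y\mid V,\mathbf H)$ from above. Also $\mathbf H_j(X_j-X'_j)=Z'_j-Z_j$ has second moment at most $4m\sigma^2$. So Lemma 4, with $u_j=X_j-X'_j$ and $\rho_j=\sigma$, bounds $I(X,V,X';\mathbf H)$ from below. Together they give
$$\tfrac1nI(X;V,X')\le\tfrac1nI(X;V)+m\,\overline{\mathbb E}\ln\frac{r_j}{w_j}+m(\kappa_1+\kappa_2)+\tfrac1n\sum_jH(M_j).\tag{10}$$

We have $\ln(r_j/w_j)\le N_j+1-\ln2$. Combine (9) and (10), and apply Lemma 1 with $\theta=\epsilon/4$ to both $M_j$ and $N_j$. This yields
$$J_s(V)-\gamma\le J_s(V'')\le J_s(V)-\tfrac\epsilon2\bar N+m\kappa+\epsilon\ln2+2\ln\big(1+\tfrac4\epsilon\big).$$
Hence $\bar N+1\le K$. The quantity in part (b) is at most $\overline{\mathbb E}M_j+1\le\bar N+1$. ∎

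### B. Proof of Theorem 2

*Part (a).* Suppose that $m>\mathsf d_0$, and choose $s<m$ in the set defining $\mathsf d_0$. By (4), there is a constant $C_0$ with the following property. For every $\eta<1$ there is $\sigma\le\eta$ such that, for all large $n$, some decoder has $\overline{\mathbb E}\ln^+(\|X_j-\hat X_j\|/\eta)\le C_0$.

By Markov's inequality, the expected fraction of pixels with error above $\sqrt\eta$ is at most $2C_0/\ln(1/\eta)$. Projecting each $\hat X_j$ onto the centered ball of radius $R$ gives
$$\operatorname{mmse}(0)\le\operatorname{mmse}(\sigma)\le\eta+\frac{8R^2C_0}{\ln(1/\eta)}+4\,\mathbb E\big[\|X_0\|^2\mathbf 1\{\|X_0\|>R\}\big].$$
Let $\eta\to0$ and then $R\to\infty$. It follows that recovery is lossless.

Conversely, suppose that recovery is lossless. Since $\ln^+t\le t^2$, Lemma 5 gives, for each fixed $\eta$,
$$\limsup_n\mathcal E_n(\sigma,\eta)\le\operatorname{mmse}(\sigma)/\eta^2\longrightarrow0\qquad(\sigma\to0).$$
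By (4), every $s'>m$ satisfies $\limsup_{\sigma\to0}G(s',\sigma,\eta)\le C$, with $C$ independent of $\eta$. Thus $\mathsf d_0\le m$.

*Part (b).* Achievability follows from (4) with $\eta=\sigma$. For the converse, fix an admissible design and define $\mathcal E_n$ using that design. For any decoder and any description $V$, Lemma 3 gives
$$I(X;\hat X)\le I(X;Y\mid\mathbf H)\le I(X;V)+I(X;Y\mid V,\mathbf H)\le n\big(J_m(V)+m\kappa_1\big).$$
Apply Lemma 2 with $U=c=\hat X$ and $r_j=\sigma$, and optimize over $\hat X$ and $V$. This gives
$$G_n(m,\sigma,\sigma)\le(B+1)\mathcal E_n(\sigma,\sigma)+m\kappa_1+C_B .$$
Stability therefore implies $\mathsf d_1\le m$. ∎

We record two further bounds, valid for $\sigma\le1$:
$$F_n(s,\sigma,\infty)\le s\ln\tfrac1\sigma+(B+1)\mathbb E\|X_0\|^2+C_B,\qquad\Big|F_n(s,\sigma,\sigma)-\tfrac1nH([X_\Lambda]_\sigma)\Big|\le C_B .\tag{11}$$
The first is Lemma 2 with $c_j=0$ and $r_j=1$. One direction of the second is Lemma 2 with $U=c=[X_\Lambda]_\sigma$. The other holds because, given a description with radii $\sigma$, each $[X_j]_\sigma$ has at most $C_B$ possible values.

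These bounds give $B\alpha\le\mathsf d_1$. Since $G$ is nonincreasing in $\eta$, also $\mathsf d_0\le\mathsf d_1$.

### C. Proof of Theorem 3

*Part (a).* Suppose that $\operatorname{mmse}(0)>0$. Let $X'$ be a conditionally independent copy of $X$ given the masks and noiseless measurements on all of $\mathbb Z^2$. The pair $(X,X')$ is stationary, and $X'$ is independent of $\mathbf H$. By Lemma 5, $\mathbb E\|X_0-X'_0\|^2=2\operatorname{mmse}(0)$. Hence $S=\{j:X_j\ne X'_j\}$ has $p(S)>0$.

Restrict all fields to $\Lambda$. Put $u_j=[X_j]_\delta-X'_j$ and $\rho_j=\delta\sqrt B$. Since $\mathbf H_jX_j=\mathbf H_jX'_j$, we have $\mathbf H_ju_j=\mathbf H_j([X_j]_\delta-X_j)$. Its second moment is at most $ma^2\rho_j^2$. By Lemma 4,
$$\begin{aligned}mn\Big(\mathbb E\ln^+\frac{\|u_0\|}{\delta\sqrt B}-\kappa_2\Big)&\le I([X]_\delta,X';\mathbf H)=I([X]_\delta;\mathbf H\mid X')\\&\le H([X]_\delta\mid X')\le n\ln2+H\big([X]_\delta\mid S\cap\Lambda,X_{\Lambda\setminus S}\big).\end{aligned}$$
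The last step holds because $X'$ and $S\cap\Lambda$ determine $X_{\Lambda\setminus S}$. Divide by $n\ln(1/\delta)$, let $n\to\infty$, and then let $\delta\to0$. Fatou's lemma gives $d(S)\ge m\,p(S)$, contrary to the hypothesis.

*Part (b).* Let $U=(S\cap\Lambda,X_{\Lambda\setminus S})$, with $(X,U)$ independent of $(\mathbf H,Z)$, and let $\sigma\le1$. For any decoder,
$$H([X]_\sigma\mid U)\le I(X;Y\mid U,\mathbf H)+H([X]_\sigma\mid\hat X).$$
Apply Lemma 3 with $(c_j,r_j)=(X_j,\sigma)$ outside $S$, and with $c_j=0$ and $r_j^2=1+\mathbb E[\|X_j\|^2\mid U]$ on $S$. The first term is then at most $n(m\,p(S)\ln(1/\sigma)+C)$, with $C$ independent of $n$ and $\sigma$.

Lemma 1, applied to $([X_j]_\sigma-[\hat X_j]_\sigma)/\sigma$, bounds the second term by $n\big((B+1)\overline{\mathbb E}\ln^+(\|X_j-\hat X_j\|/\sigma)+C_B\big)$. Under stability this is at most $Cn$ for a suitable decoder and all large $n$. Thus $d(S)\le m\,p(S)$. ∎

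### D. Proof of Proposition 1

Let $\sigma\le1$ and $L=\ln(1/\sigma)$. Constants $C$ below do not depend on $n$, $\sigma$ or $\eta$. Given a description, put $t_j=\ln^+(1/r_j)\in[0,L]$. Let $T$ be the $nB\times nB$ diagonal matrix that equals $t_j$ on the coordinates of pixel $j$.

**Lemma 6.** Let $Q\in\mathbb R^{nB\times k}$ have orthonormal columns. Suppose that $W=Q^\top X$ is centered Gaussian with covariance eigenvalues in $[\lambda,1/\lambda]$, and that $\mathbb E\|X-QW\|^2\le n\sigma^2$. Then some description with all radii equal to $\sigma$ has $I(X;V)\le kL+Cn$. Moreover, every description satisfies
$$nJ_s(V)\ge\mathbb E\Big[\tfrac12\ln\det(Q^\top e^{2T}Q)+s\sum_j(L-t_j)\Big]-Cn,\tag{12}$$
where $C=C(\lambda,B)$.

*Proof.* Let $U$ be $W$ plus independent $\mathcal N(0,\sigma^2I_k)$ noise. Then $I(X;U)\le kL+Cn$ and $\mathbb E\|X-QU\|^2\le(n+k)\sigma^2$. Lemma 2 with centers $QU$ gives the first claim.

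For (12), put $\tilde c_j=c_j\mathbf 1\{r_j\le1\}$ and $g(w)=\frac12\|e^T(Qw-\tilde c)\|^2$. Then
$$\mathbb Eg(W)\le\mathbb E\|e^T(X-\tilde c)\|^2+\sigma^{-2}\mathbb E\|X-QW\|^2\le2n+\mathbb E\|X\|^2\le Cn .$$
Given $V$, the function $g$ is a nonnegative quadratic with Hessian $Q^\top e^{2T}Q$. Comparing the conditional law of $W$ with the density proportional to $e^{-g}$ gives
$$h(W\mid V)\le\mathbb Eg(W)+\mathbb E\ln\int e^{-g}\le Cn-\tfrac12\mathbb E\ln\det(Q^\top e^{2T}Q).$$
Finally, $I(X;V)\ge h(W)-h(W\mid V)$, $h(W)\ge-Cn$, and $\ln(r_j/\sigma)\ge L-t_j$. ∎

*Part (a).* Let $\Pi$ be the orthogonal projection of $\ell^2(\mathbb Z^2;\mathbb R^B)$ that projects, at each frequency, onto the range of the spectral density. The covariance operator lies between two positive multiples of $\Pi$, and each diagonal block of $\Pi$ has trace $\beta$. The restriction $\Pi_n$ of $\Pi$ to $\Lambda$ satisfies
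$$\operatorname{tr}(\Pi_n-\Pi_n^2)=\sum_{j\in\Lambda,\,l\notin\Lambda}\|\Pi_{jl}\|_F^2=o(n),$$
because $\sum_l\|\Pi_{0l}\|_F^2=\beta$ is finite.

Let the columns of $Q$ be the eigenvectors of $\Pi_n$ with eigenvalue at least $1/2$. Since $\min(t,1-t)\le2t(1-t)$ on $[0,1]$, the matrix $QQ^\top-\Pi_n$ has trace norm $o(n)$. Consequently:

- $k=\beta n+o(n)$;
- $\mathbb E\|X-QQ^\top X\|^2=o(n)$;
- the traces $p_j$ of the diagonal blocks of $QQ^\top$ satisfy $\sum_j|p_j-\beta|=o(n)$.

Thus Lemma 6 applies for fixed $\sigma$ and large $n$. Jensen's inequality in an eigenbasis of $Q^\top e^{2T}Q$ gives
$$\tfrac12\ln\det(Q^\top e^{2T}Q)\ge\operatorname{tr}(Q^\top TQ)=\sum_jp_jt_j .$$
Hence, for large $n$,
$$J_s(V)\ge sL+(\beta-s)\overline{\mathbb E}t_j-C,\qquad|F_n(s,\sigma,\sigma)-\beta L|\le C .$$
By (11), $B\alpha=\beta$. If $s\ge\beta$, every description costs at least $\beta L-C$, so $\mathsf d_1\le\beta$. If $s<\beta$, radii at most $\eta\le1$ force $t_j\ge\ln(1/\eta)$. Then (11) gives $G(s,\sigma,\eta)\ge(\beta-s)\ln(1/\eta)-C$, so $\mathsf d_0\ge\beta$.

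*Part (b).* Let $\Theta$ record the grid shift and the mixture labels. Its entropy is $O(n)$, so conditioning on $\Theta$ and averaging changes $F_n$ by $O(1)$. Given $\Theta$, subtract the means. Lemma 6 then applies with $X=QW$ and a block-diagonal $Q$ having finitely many kinds of blocks. The $O(\sqrt n)$ tiles cut by the boundary do not affect the limit.

Consider a tile with subspace $\mathcal V$ and orthonormal basis matrix $Q_0$. Define
$$S_t=\{j\text{ in the tile}:t_j\le t\},\qquad\psi=\max_S\big(\dim\mathcal V(S)-s|S|\big)\ge0,$$
where the empty set is allowed.

The rows of $Q_0$ outside $S_t$ have rank $\dim\mathcal V-\dim\mathcal V(S_t)$. Choose a basis of rows greedily, in decreasing order of $t_j$. For every $t$, it contains exactly that many rows outside $S_t$. Keep only this basis in the Cauchy–Binet expansion of the determinant. There are finitely many possible nonzero minors, so the tile contributes to (12) at least
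$$\int_0^L\big(\dim\mathcal V-\dim\mathcal V(S_t)+s|S_t|\big)\,dt-C .$$
If the radii are at most $\eta$, then $S_t$ is empty for $t<\ell:=\ln^+(1/\eta)$. The contribution is therefore at least
$$L\dim\mathcal V-(L-\ell)\psi-C .\tag{13}$$

For $\eta=\sigma$, Lemma 6 attains (13) up to a constant per tile. For $\eta=\infty$, choose a set $S$ attaining $\psi$ in each tile. Describe the pixels outside $S$ with radius $\sigma$ by Lemma 6, and then those in $S$ with radius $1$ by Lemma 2. This again attains (13) up to a constant.

Let $\bar\psi$ be the expectation of $\psi$ over the mixture, divided by the number of pixels in a tile. We have shown that
$$G(s,\sigma,\eta)\ge\bar\psi\ln(1/\eta)-C,\qquad G(s,\sigma,\sigma)\le\bar\psi L+C .$$
Both thresholds therefore equal $\inf\{s>0:\bar\psi=0\}$, which is the stated maximum. ∎

### E. Proof of Theorem 4

Fix $i$ and condition on all mask entries except $d_i$. As $d_i=t$ varies, the only other argument of $\Phi_i$ that changes is $y=t\,x_{ji}+\text{const}$. The function $t\mapsto q(t)\Phi_i(O_j)$ is continuously differentiable and compactly supported in $\mathcal A$. Its derivative integrates to zero, so
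$$0=\int_{\mathcal A}\Big(q'(t)\Phi_i+q(t)\frac{\partial\Phi_i}{\partial d_i}+q(t)\,x_{ji}\,\phi_i\Big)dt .$$
Average over the other entries and sum over $i$. This gives
$$\mathbb E\big[\mathcal L\phi(O_j)-\|\phi(O_j)\|^2\big]=-2\,\mathbb E\langle x_j,\phi(O_j)\rangle,$$
which is the claim. ∎

### F. Proof of Theorem 5

*Part (a).* For $j\in\Lambda^\circ$, define
$$\zeta_j(\phi)=\mathcal L\phi(O_j)-\|\phi(O_j)\|^2+2\langle x_j,\phi(O_j)\rangle .$$
By Theorem 4, $\zeta_j(\phi)$ has mean zero. Its absolute value is at most $b_j=2M(M+\|x_j\|)$. Moreover,
$$\sum_{j\in\Lambda^\circ}\mathcal L\phi(O_j)=\|x^\phi-x\|^2-\|x\|^2+\sum_{j\in\Lambda^\circ}\zeta_j(\phi).$$
The excess error of $\hat\phi$ is therefore at most $2\max_\phi|\sum_j\zeta_j(\phi)|$.

Split the pixels into the $(2k+1)^2$ residue classes modulo $2k+1$. Within a class, the windows are disjoint and the $\zeta_j(\phi)$ are independent. Hölder's inequality across classes and Hoeffding's lemma within them give, for all real $\theta$,
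$$\mathbb Ee^{\theta\sum_j\zeta_j(\phi)}\le e^{\theta^2v/2},\qquad v=(2k+1)^2\sum_jb_j^2 .$$
Hence $\mathbb E\max_\phi|\sum_j\zeta_j(\phi)|\le\sqrt{2v\ln(2|\mathcal F|)}$. Since $(\sum_jb_j^2)^{1/2}\le2M(M\sqrt n+\|x\|)$, inequality (6) follows.

*Part (b).* The operation count follows from the definition of $\mathcal F_n$. Condition on $(X,Z)$, apply (6) with $M=\ln n$ and $k\le\ln n$, and take expectations. The right side tends to zero because $\mathbb E\|X_\Lambda\|/\sqrt n\le(\mathbb E\|X_0\|^2)^{1/2}$.

Every listed rule eventually lies in $\mathcal F_n$, and $|\Lambda\setminus\Lambda^\circ|=o(n)$. By stationarity and Lemma 5,
$$\limsup_n\overline{\mathbb E}\|\hat X_j-X_j\|^2\le\inf_\phi\mathbb E\|X_0-\phi(O_0)\|^2=e_\infty .$$
No decoder has error below the Bayes error, which tends to $e_\infty$. The last assertion of the theorem follows from Theorem 2(a). ∎

## V. Conclusions

The limits of snapshot CS are governed by a compression problem in which each pixel chooses its own precision. This equivalence gives the exact lossless and stable thresholds of every stationary source. It also shows that independent gray-level masks attain the best stable threshold of any admissible design. The same masks allow a decoder to compare reconstruction rules using only the measurements, so the Bayes error is attainable universally in nearly linear time.

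The results have three limitations. The constant in Theorem 1 is large, so that theorem is mainly informative at high resolution. The convergence in Theorem 5(b) comes without a rate and may be very slow, although (6) is explicit for any chosen family of rules. Finally, achievability requires independent gray-level masks. The exact thresholds for binary masks and for shifted copies of one mask remain open.
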